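# On the gauge equivalent counterpart and the global solutions of the Myrzakulov-VIII equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact gauge equivalent counterpart of the Myrzakulov-VIII equation and linearize its flow for rapidly decreasing data of any size. For spins on the sphere an open dense set of data gives global solutions, although the energy of every solution of nonzero degree tends to infinity. For spins on the hyperboloid an open set of data blows up in finite time. The same results hold for the Myrzakulov-IXA and Ishimori-I equations.

---

In 1+1 dimensions the Lakshmanan, or gauge, equivalence [3] reduces the Heisenberg magnet to the nonlinear Schrödinger equation. In 2+1 dimensions such equivalences were given, at the level of the equations, for the Ishimori equation [4] and for the Myrzakulov equations M-VIII and M-IX [1,2]. For the Ishimori-I equation, a member of the M-IX family, there is an inverse scattering scheme [5], global existence for small data [6], and local existence for large data [7]. The global results of [8,9] concern models whose potential satisfies an elliptic equation. We know of no earlier theorem on global existence for general large data for M-VIII or Ishimori-I.

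In this paper we first make the equivalence of [1] a bijection. This requires replacing the reduction $p=\pm\bar q$ of [1,2] by a differential constraint (Theorem 1). We then linearize the flow (Theorems 2 and 3) and describe large solutions (Theorems 4–6). We use Nizhnik's inverse scattering theory for the hyperbolic Dirac system [10], reproving the version we need. Formula (18) is a Hermitian form of Zakharov's differential reduction for the Lamé equations [11].

The M-VIII equation is

$$iS_t=\tfrac12[S_{xx},S]+iu_xS_x,\tag{1a}$$

$$u_{xy}=\tfrac1{4i}\operatorname{tr}(S[S_y,S_x]),\tag{1b}$$

where

$$S=\begin{pmatrix}S_3&rS^-\\ rS^+&-S_3\end{pmatrix},\qquad S^\pm=S_1\pm iS_2,\qquad S^2=I,\qquad \epsilon=r^2=\pm1.\tag{2}$$

The real vector $(S_1,S_2,S_3)$ lies on the sphere if $\epsilon=1$ and on the hyperboloid if $\epsilon=-1$.

Let $\mathcal S$ be the Schwartz space on $\mathbb R^2$. Let $\mathcal M$ be the set of fields (2) with $S-\sigma_3\in\mathcal S$, with the Schwartz topology. For $\epsilon=1$ the degree of $S$ is locally constant on $\mathcal M$ and takes every integer value. We write $\partial_x^{-1},\partial_y^{-1}$ for integration from $-\infty$, and $\bar{\mathbb R}=[-\infty,\infty]$. A *solution* is a $C^1$ curve in $\mathcal M$ that satisfies (1a) with the radiation condition

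$$u=\partial_x^{-1}\partial_y^{-1}\tfrac1{4i}\operatorname{tr}(S[S_y,S_x]).\tag{3}$$

Nonzero boundary values of $u$, which produce dromions [12], are not considered. We shall use the fact that a function on $\mathbb R^2$ with gradient in $\mathcal S$ is a constant plus an element of $\mathcal S$, and that this element depends continuously on the gradient.

We begin with a moving frame. Put $J=\operatorname{diag}(1,\epsilon)$ and $\langle a,b\rangle=a^*Jb$ on $\mathbb C^2$, with standard basis $e_1,e_2$. The projection $P=(I+S)/2$ is self-adjoint for this form. Define $e,n$ by parallel transport:

$$e_y=[P_y,P]e,\quad e(x,-\infty)=e_1;\qquad n_x=[P_x,P]n,\quad n(-\infty,y)=e_2.\tag{4}$$

These vectors and all their derivatives are bounded. They satisfy $Pe=e$, $Pn=0$, $\langle e,e\rangle=1$, $\langle n,n\rangle=\epsilon$ and $\langle e,n\rangle=0$. Hence

$$e_y=pn,\qquad n_x=qe,\tag{5a}$$

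$$e_x=i\theta e-\epsilon\bar qn,\qquad n_y=i\vartheta n-\epsilon\bar pe,\tag{5b}$$

where $q,p\in\mathcal S$, and $\theta,\vartheta$ are real and vanish at $y=-\infty$ and $x=-\infty$ respectively. In the basis $(e,n)$,

$$P_x=\begin{pmatrix}0&-q\\-\epsilon\bar q&0\end{pmatrix},\qquad P_y=\begin{pmatrix}0&\epsilon\bar p\\p&0\end{pmatrix},\tag{6}$$

so $u_{xy}=4\operatorname{Im}(pq)$. The compatibility conditions of (5) are $\theta=u_x/2$, $\vartheta=u_y/2$ and

$$q_y-\tfrac i2u_yq+\epsilon\left(\bar p_x+\tfrac i2u_x\bar p\right)=0,\qquad u=4\,\partial_x^{-1}\partial_y^{-1}\operatorname{Im}(pq).\tag{7}$$

**Theorem 1.** *The map $S\mapsto(q,p)$ is a bijection of $\mathcal M$ onto the set of pairs in $\mathcal S^2$ satisfying (7). A $C^1$ curve in $\mathcal M$ solves (1) if and only if its image solves the Zakharov system*

$$iq_t+q_{xx}+vq=0,\qquad ip_t-p_{xx}-vp=0,\qquad v=-2\partial_y^{-1}(pq)_x.\tag{8}$$

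*The relation $p=\pm\bar q$ holds only for $S\equiv\sigma_3$.*

*Proof.* Given a pair satisfying (7), integrate the $y$-equations in (5) for the matrix $g=(e,n)$, starting from $g(x,-\infty)=I$. By compatibility the $x$-equations also hold. The coefficients of the $y$-equations tend to zero in $L^1(dy)$ as $x\to-\infty$, so $g(-\infty,y)=I$. They are skew-adjoint for $\langle\,,\rangle$, so $g^*Jg=J$. By (6), $S=g\sigma_3g^{-1}$ has its gradient in $\mathcal S$. Thus $S\in\mathcal M$, and $g$ is its frame (4). Since $g$ is determined by $(q,p)$, the map is bijective.

For a $C^1$ curve, define $v$ as in (8) and put

$$D=P_t-i[P,P_{xx}]-u_xP_x,\quad \tilde n=n_t-i(q_xe-qe_x),\quad \tilde e=e_t+i(e_{xx}+ve).\tag{9}$$

Equation (1a) says that $D=0$. Differentiating $Pn=0$ and $Pe=e$ and using (5) gives

$$Dn=-P\tilde n,\qquad De=(I-P)\tilde e.\tag{10}$$

From (5a) we also get

$$\tilde n_x-q\tilde e=(q_t-iq_{xx}-ivq)e,\qquad \tilde e_y-p\tilde n=(p_t+ip_{xx}+ivp)n.\tag{11}$$

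Note that $\tilde n(-\infty,y)=0$ and $\tilde e(x,-\infty)=0$.

If $D=0$, then $\tilde n=\kappa n$ and $\tilde e=\kappa'e$ for scalar functions $\kappa,\kappa'$. By (11), $\kappa_x=\kappa'_y=0$. Thus $\tilde n=\tilde e=0$, and (11) gives (8). Conversely, if (8) holds, then (11) is a homogeneous Volterra system for the bounded pair $(\tilde e,\tilde n)$. This pair therefore vanishes, and $D=0$.

Finally, if $p=\pm\bar q$, then $u=0$ and (7) reads $q_y\pm\epsilon q_x=0$. Its only solution in $\mathcal S$ is $q=0$. ∎

The sign of $v$ used in [1] is obtained by changing $p$ to $-p$. A different normalization of the frame does not restore the reduction $p=\pm\bar q$. It leaves $pq$ unchanged, and $\operatorname{Im}(pq)$ is proportional to the topological charge density.

Next we turn to the linear problem $(I-P)\Phi_x=0$, $P\Phi_y=0$. The substitution $\Phi_x=\xi e$, $\Phi_y=\eta n$ turns it into the Dirac system

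$$\xi_y=q\eta,\qquad \eta_x=p\xi.\tag{12}$$

For the moment $q,p\in\mathcal S$ are arbitrary. We consider continuous solutions with $(1+x^2)\xi$ and $(1+y^2)\eta$ bounded. By Picard iteration, for any $(x_0,y_0)\in\bar{\mathbb R}^2$ there is exactly one such solution with prescribed $\xi(\cdot,y_0)$ and $\eta(x_0,\cdot)$ in this class. Write $\xi_-=\xi(\cdot,-\infty)$ and $\eta_-=\eta(-\infty,\cdot)$.

Let $T_y$, with $T_{-\infty}=I$, be the invertible propagator of the equation $\xi_y=q\,\partial_x^{-1}(p\xi)$. Let $T'_x$ be that of $\eta_x=p\,\partial_y^{-1}(q\eta)$. Define the scattering data by

$$F(\cdot,y)=T_y^{-1}q(\cdot,y),\qquad G(x,\cdot)=(T'_x)^{-1}p(x,\cdot).$$

Variation of constants gives

$$\xi(\cdot,y)=T_y\Big(\xi_-+\int_{-\infty}^yF(\cdot,s)\eta_-(s)\,ds\Big),\tag{13a}$$

$$\eta(x,\cdot)=T'_x\Big(\eta_-+\int_{-\infty}^xG(s,\cdot)\xi_-(s)\,ds\Big).\tag{13b}$$

We identify kernels with integral operators on $L^2(\mathbb R)$, and write $\chi_x$ for multiplication by the indicator of $(-\infty,x)$. Put

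$$K=\begin{pmatrix}0&F\\G^T&0\end{pmatrix},\quad \chi=\chi_x\oplus\chi_y,\quad \tau(x,y)=\det(I-K\chi),\quad R=(I-K\chi)^{-1}K.\tag{14}$$

The kernels $R_{ij}(s,s')$ depend on $(x,y)$ as parameters. The operator $K\chi$ is continuous in trace norm in $(F,G,x,y)\in\mathcal S^2\times\bar{\mathbb R}^2$.

**Lemma** (cf. [10]). *The map $(q,p)\mapsto(F,G)$ is a homeomorphism of $\mathcal S^2$ onto the open set of pairs in $\mathcal S^2$ for which $\tau$ has no zero in $\bar{\mathbb R}^2$. The map and its inverse preserve $C^1$ curves, and*

$$q(x,y)=R_{12}(x,y),\qquad p(x,y)=R_{21}(y,x),\qquad \tau=\exp\big(-\partial_x^{-1}\partial_y^{-1}(pq)\big).\tag{15}$$

*Proof.* Expanding $T_y^{-1}$ gives

$$F(x_0,y_0)=\sum_{k\ge0}(-1)^k\int q(x_0,y_k)p(x_1,y_k)q(x_1,y_{k-1})\cdots p(x_k,y_1)q(x_k,y_0),\tag{16}$$

with integration over $x_k<\dots<x_1<x_0$ and $y_k<\dots<y_1<y_0$. Each term commutes with translations, so derivatives fall on its factors by the Leibniz rule. A Schwartz seminorm of order $m$ of the $k$th term is therefore at most $(2k+1)^mM^{2k+1}/k!^2$, where $M$ is a seminorm of $(q,p)$. The same holds for $G$. Hence the map is continuous into $\mathcal S^2$ and can be differentiated term by term along curves.

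Suppose $\tau(x,y)=0$. Then $H=K\chi H$ for some $H\ne0$ with Schwartz components. By (13), the solution with $(\xi_-,\eta_-)=(H_1,-H_2)$ has $\xi(\cdot,y)=0$ and $\eta(x,\cdot)=0$. It vanishes by uniqueness, which is a contradiction.

Now fix a finite point $(x,y)$ and take $\xi_-=R_{12}(\cdot,y)$, $\eta_-=-R_{22}(\cdot,y)$. From $R=K+K\chi R$ and (13) we get $\xi(\cdot,y)=q(\cdot,y)$ and $\eta(x,\cdot)=0$. By (12), $\xi(x,\cdot)$ is then constant, so $q(x,y)=\xi_-(x)=R_{12}(x,y)$. The formula for $p$ follows symmetrically.

Conversely, let $(F,G)\in\mathcal S^2$ have $\tau\neq0$ on $\bar{\mathbb R}^2$. By compactness $(I-K\chi)^{-1}$ is uniformly bounded. Thus the kernels of $R=K+K\chi(I-K\chi)^{-1}K$ are bounded in $\mathcal S$ uniformly in $(x,y)$. The identity $R-R'=R(\chi-\chi')R'$, for two values of the parameters, gives

$$\partial_xR_{ij}(s,s')=R_{i1}(s,x)R_{1j}(x,s'),\qquad \partial_yR_{ij}(s,s')=R_{i2}(s,y)R_{2j}(y,s').\tag{17}$$

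Hence the first two formulas in (15) define $q,p\in\mathcal S$, which depend continuously on $(F,G)$. They are $C^1$ along $C^1$ curves, since $R_t=(I+R\chi)K_t(I+\chi R)$.

Fix $y_0$. By (17), the functions $\xi=R_{12}(x,y_0)$ and $\eta=R_{22}(y,y_0)$ solve (12). They have $\xi_-=F(\cdot,y_0)$, $\eta_-=0$ and $\xi(\cdot,y_0)=q(\cdot,y_0)$. So $T_{y_0}F(\cdot,y_0)=q(\cdot,y_0)$, and likewise for $G$. This proves surjectivity.

Finally, $\partial_x\log\tau=-R_{11}(x,x)$, so $\partial_x\partial_y\log\tau=-pq$ by (17). Also $\tau=1$ when $x=-\infty$ or $y=-\infty$. This gives the last formula in (15). ∎

We can now linearize the constraint (7) together with the flow. For $f\in\mathcal S$ put

$$F=-f_x,\qquad G=\epsilon\bar f_y.\tag{18}$$

Let $\mathcal F$ be the open set of those $f$ for which the corresponding $\tau$ has no zero in $\bar{\mathbb R}^2$.

**Theorem 2.** *The scattering data of every $S\in\mathcal M$ have the form (18), and $S\mapsto f$ is a homeomorphism of $\mathcal M$ onto $\mathcal F$. Every $S_0\in\mathcal M$ generates a unique maximal solution of (1). It corresponds to $f(t)=e^{it\partial_x^2}f_0$, and its lifespan $(T_-,T_+)$ is the largest interval about $0$ on which $f(t)\in\mathcal F$.*

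*Proof. Step 1: from $S$ to $f$.* Take $\xi_0,\eta_0\in C_c^\infty(\mathbb R)$. Let $(\xi,\eta)$ solve (12) with $\eta_-=\eta_0$ and $\xi(\cdot,+\infty)=0$. Let $(\hat\xi,\hat\eta)$ solve (12) with $\hat\xi_-=\xi_0$ and $\hat\eta(+\infty,\cdot)=0$. By (13), $\xi_-=-F\eta_0$ and $\hat\eta_-=-G^T\xi_0$.

The vector $\Phi=-\int_y^\infty\eta n\,dy'$ satisfies $\Phi_x=\xi e$ and $\Phi_y=\eta n$. Since $\langle e,n\rangle=0$ and $(\hat\xi e)_y=(\hat\eta n)_x$, we have

$$\partial_y\langle\Phi,\hat\xi e\rangle=\partial_x\langle\Phi,\hat\eta n\rangle.$$

Integrate this over the plane. The edges $y=+\infty$ and $x=+\infty$ contribute nothing. Put $f=-\partial_x^{-1}F$. The first component of $\Phi(x,-\infty)$ is $(f\eta_0)(x)$, and $\Phi(-\infty,y)=-e_2\int_y^\infty\eta_0$. The two remaining edges therefore give

$$\iint\bar f\,\xi_0(x)\bar\eta_0(y)\,dx\,dy=\epsilon\iint(\partial_y^{-1}G)\,\xi_0(x)\bar\eta_0(y)\,dx\,dy.$$

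Thus $\bar f=\epsilon\partial_y^{-1}G$. This proves (18), and $f\in\mathcal S$ because $\nabla f\in\mathcal S$.

*Step 2: from $f$ to $S$.* Let $f\in\mathcal F$, and let $q,p$ be given by (15). For each $(x,y)$ define $\mathbb C^2$-valued functions $A,B$ by

$$A(s)=e_1+\int_{-\infty}^yG(s,s')B(s')\,ds',\qquad B(s')=e_2+\int_{-\infty}^xF(s,s')A(s)\,ds.\tag{19}$$

For the row $W=(A,B)$ this reads $W=W_0+W\chi K$, with $W_0=(e_1,e_2)$. Its unique solution is $W=W_0+W_0\chi R$. Differentiating the equation in the parameters gives

$$\partial_xW=A(x)R_{1\bullet}(x,\cdot),\qquad \partial_yW=B(y)R_{2\bullet}(y,\cdot),$$

where $R_{i\bullet}$ is the $i$th row of $R$. Hence $e=A(x)$ and $n=B(y)$ satisfy (5a) and the boundary conditions in (4). They are bounded with all derivatives.

The measures $d\mathsf a=d(\chi_xA)$ and $d\mathsf b=d(\chi_yB)$ have total masses $-e_1$ and $-e_2$. By (18) and integration by parts, (19) becomes

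$$A=e_1-\epsilon\int\bar f\,d\mathsf b,\qquad B=e_2+\int f\,d\mathsf a.$$

The double integrals cancel in the combination

$$\int A\,d\mathsf a^*+\epsilon\int d\mathsf b\,B^*=-J.$$

Add this to its adjoint. We have $\int(A\,d\mathsf a^*+d\mathsf a\,A^*)=-ee^*-e_1e_1^*$, and similarly for $B$. The result is $ee^*+\epsilon nn^*=J$.

So $g=(e,n)$ preserves the form $\langle\,,\rangle$, and $P=ee^*J=I-\epsilon nn^*J$ is a self-adjoint projection. By (5a), the first expression gives $P_y\in\mathcal S$ and the second gives $P_x\in\mathcal S$. Hence $S=2P-I$ lies in $\mathcal M$ and has frame $(e,n)$. By Theorem 1 and the Lemma, Steps 1 and 2 are mutually inverse. Both are continuous and preserve $C^1$ curves.

*Step 3: existence.* Let $f_t=if_{xx}$ with $f(t)\in\mathcal F$. Then $F_t=iF_{xx}$ and $G_t=-iG_{xx}$. Differentiate (19) in $t$ and integrate by parts twice. The row $(A_t+iA'',B_t)$ then solves (19) with $W_0$ replaced by

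$$ie\,\partial_1K_{1\bullet}(x,\cdot)-iA'(x)K_{1\bullet}(x,\cdot),$$

where $\partial_1$ acts on the first argument of a kernel. Since $R=K+R\chi K$, it follows that

$$n_t=ie\,\partial_1R_{12}(x,y)-iqA'(x).$$

With $\rho=R_{11}(x,x)$ we have $q_x=\partial_1R_{12}(x,y)+\rho q$ and $e_x=A'(x)+\rho e$. Therefore $n_t=i(q_xe-qe_x)$, and $Dn=0$ by (10). The matrix $D$ is self-adjoint for $\langle\,,\rangle$ and off-diagonal in the basis $(e,n)$. Hence $D=0$, which is (1a).

*Step 4: uniqueness.* Let $S(t)$ be any solution and let $f(t)$ be its image. By (4) and (16), $f_t(t_0)$ depends only on $S(t_0)$ and $S_t(t_0)$. Step 3 supplies a solution through $S(t_0)$ whose image evolves linearly. By (1a), the two solutions have the same derivative at $t_0$. So $f_t=if_{xx}$ at every $t_0$. In particular no solution extends to a time at which the linear flow leaves $\mathcal F$. ∎

Equation (1) is a special case of the M-IXA equation of [1]. In the characteristic coordinates of its Lax pair, that equation is

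$$iS_t=\tfrac12[LS,S]+i\lambda u_xS_x-i\mu u_yS_y,\qquad L=\lambda\partial_x^2+\mu\partial_y^2,\tag{20}$$

with real constants $\lambda,\mu$ and with $u$ given by (3). The case $(\lambda,\mu)=(1,0)$ is M-VIII, and $\lambda=\mu$ is Ishimori-I. Exchanging $x$ and $y$ if necessary, we assume $\lambda\ne0$.

**Theorem 3.** *Theorems 1 and 2 hold for (20), with $f(t)=e^{itL}f_0$ and with (8) replaced by*

$$iq_t+Lq+vq=0,\qquad ip_t-Lp-vp=0,\qquad v=-2\partial_x^{-1}\partial_y^{-1}L(pq).\tag{21}$$

*Proof.* Put $v_1=-2\partial_y^{-1}(pq)_x$ and $v_2=-2\partial_x^{-1}(pq)_y$. Replace (9) by

$$D=P_t-i[P,LP]-\lambda u_xP_x+\mu u_yP_y,$$

$$\tilde n=n_t-i\lambda(q_xe-qe_x)-i\mu(n_{yy}+v_2n),$$

$$\tilde e=e_t+i\lambda(e_{xx}+v_1e)+i\mu(p_yn-pn_y).$$

Then (10) holds, and (11) holds with $L$ in place of $\partial_x^2$. So the proof of Theorem 1 applies.

If $f_t=if_{yy}$, Step 3 applied to the row $(A_t,B_t-iB'')$ gives $e_t=-i(p_yn-pn_y)$. Thus $De=0$, and hence $D=0$, for $(\lambda,\mu)=(0,1)$. Since $S_t$ is real-linear in $f_t$, existence follows for all $\lambda,\mu$. Step 4 is unchanged. ∎

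To study all times at once we use the classical lens transform. Let $h_j$ be the orthonormal Hermite functions, and define the unitary operator $U_\alpha$ by $U_\alpha h_j=e^{-ij\alpha}h_j$. It acts on $\mathcal S(\mathbb R)$, smoothly in $\alpha$, and

$$(e^{it\partial^2}h)(s)=(1+2it)^{-1/2}e^{its^2/(1+4t^2)}(U_\alpha h)(s\cos\alpha),\qquad \alpha=\arctan 2t.\tag{22}$$

From now on $\alpha=\arctan2\lambda t$ and $\beta=-\arctan2\mu t$, extended continuously to $t\in\bar{\mathbb R}$. Put $\Pi_{\alpha,c}=U_\alpha^{-1}\chi_cU_\alpha$, which is strongly continuous in $(\alpha,c)\in\mathbb R\times\bar{\mathbb R}$. The operator $K(t)$ is the conjugate of $K(0)$ by $e^{i\lambda t\partial^2}\oplus e^{-i\mu t\partial^2}$. By (22), $K(t)\chi$ is therefore unitarily equivalent to

$$K(0)\,(\Pi_{\alpha,c}\oplus\Pi_{\beta,d}),\qquad c=x\cos\alpha,\quad d=y\cos\beta.\tag{23}$$

**Theorem 4.** *Let $\epsilon=1$. There is an open dense subset of $\mathcal M$ on which the solution of (20) exists for all $t\in\mathbb R$. In particular, there are open sets of global solutions of every degree and of arbitrarily large size.*

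*Proof. Step 1: a zero of $\tau$ forces two further conditions.* Suppose that $f\in\mathcal S$ has $\tau(x,y)=0$, and take $H=K\chi H\neq0$. Put $a=-f\chi_yH_2$ and $b=f^*\chi_xH_1$. By (18), $a'=H_1$ and $b'=H_2$. For the $L^2$ product this gives

$$(\chi_xa',a)+(b,\chi_yb')=0.$$

The real part of the left side is $\frac12(|a(x)|^2+|b(y)|^2)$. So $a(x)=b(y)=0$, where Schwartz functions have the value $0$ at $\pm\infty$.

Let $\mathcal B$ be the set of $f\in\mathcal S$ for which there exist $(t,c,d)\in\bar{\mathbb R}^3$ and a nonzero pair $(a,b)\in\mathcal S(\mathbb R)^2$ with

$$a=-f\,\Pi_{\beta,d}\,b',\qquad b=f^*\Pi_{\alpha,c}\,a',\tag{24a}$$

$$(U_\alpha a)(c)=0,\qquad (U_\beta b)(d)=0.\tag{24b}$$

Apply the preceding paragraph to $f(t)$ and transport $a,b$ back to time $0$ by (22). This shows that $f(t)\notin\mathcal F$ implies $f_0\in\mathcal B$. By Theorem 3 it is enough to prove that $\mathcal B$ is closed and has empty interior.

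*Step 2: $\mathcal B$ is closed.* Let $f_k\in\mathcal B$ converge, and normalize $\|a_k'\|_2^2+\|b_k'\|_2^2=1$. By (24a), the pairs $(a_k,b_k)$ are bounded, hence precompact, in $\mathcal S(\mathbb R)^2$. Along a subsequence they converge, and so do the points $(t_k,c_k,d_k)$. Equations (24) and the normalization pass to the limit.

*Step 3: $\mathcal B$ has empty interior.* The functions

$$f=\sum_{j,k<N}C_{jk}h_j(x)h_k(y),\qquad N\ge2,$$

are dense in $\mathcal S$. We show that for each $N$ the matrices $C$ with $f\in\mathcal B$ form a null set in $\mathbb R^{2N^2}$.

For such $f$, the functions $a,b$ lie in the span of $h_0,\dots,h_{N-1}$, which we identify with $\mathbb C^N$. Let $X,Y$ be the compressions of $\Pi_{\alpha,c}\partial$ and $\Pi_{\beta,d}\partial$ to this span. Then (24a) becomes

$$CYb=-a,\qquad C^*Xa=b.\tag{25}$$

These equations force $a,b,Xa,Yb$ all to be nonzero, so $c,d\ne-\infty$. They also imply

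$$(Xa)^*a+b^*Yb=0.\tag{26}$$

Split into finitely many cases by specifying which of $t,c,d$ are finite and the values of the others. Let $m$ be the number of finite values among $c,d$.

If $m=0$, then $X$ and $Y$ are fixed matrices and $\det(I+CYC^*X)=0$. This polynomial equation in $C,\bar C$ fails at $C=0$, so it defines a null set.

Let $m\ge1$. Since $h_0$ has no real zero, each nontrivial condition in (24b) expresses the coefficient $a_0$ or $b_0$ analytically in the other variables. So the tuples $(t,c,d,[a:b])$ satisfying (24b), with $[a:b]\in\mathbb{CP}^{2N-1}$, form a connected real-analytic manifold. Its dimension is at most

$$1+m+2(2N-m-1)=4N-1-m.$$

For $m=2$ this bound is $4N-3$. For $m=1$, say with $d=+\infty$, the matrix $Y$ is the nonzero skew matrix of $\partial$. Hence (26) fails at some point with $a=0$, and so defines a proper analytic subset. Such a subset is covered by countably many smooth hypersurfaces. In both cases, therefore, the relevant tuples lie in countably many manifolds of dimension at most $4N-3$.

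For a given tuple with $Xa,Yb\ne0$, equations (25) prescribe $C$ on $Yb$ and $C^*$ on $Xa$. Thus $C$ is a smooth function of the tuple and of the remaining block $(Yb)^\perp\to(Xa)^\perp$, which has $2(N-1)^2$ real parameters. The exceptional matrices lie in countably many smooth images of manifolds of dimension at most

$$4N-3+2(N-1)^2=2N^2-1.$$

They form a null set. ∎

Finally we describe the behaviour of every solution at the ends of its lifespan. By (6) and (15), the Dirichlet energy satisfies

$$\mathcal E=\frac\epsilon4\iint\operatorname{tr}(S_x^2+S_y^2)=2\iint(|q|^2+|p|^2)\ \ge\ 4\iint|pq|\ \ge\ -4\log\min_{\bar{\mathbb R}^2}|\tau|.\tag{27}$$

**Theorem 5.** *Let $\epsilon=\pm1$. Every maximal solution of (20) satisfies exactly one of the following on $(0,T_+)$, with a constant $C$ depending on the solution:*

1. *$T_+<\infty$ and $\mathcal E(t)\ge4\log\frac1{T_+-t}-C$;*
2. *$T_+=\infty$ and $\mathcal E(t)\ge4\log t-C$;*
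3. *$T_+=\infty$, $\mathcal E(t)\le C$, and $\|S(t)-\sigma_3\|_\infty\le C(1+|\lambda|t)^{-1/2}(1+|\mu|t)^{-1/2}$.*

*The analogous statement holds for negative times. If $\epsilon=1$ and the degree is nonzero, case 3 does not occur, and case 2 holds on an open dense set of such data.*

*Proof.* Let $\Delta(t,c,d)$ be the determinant of $I$ minus the operator (23). It is continuous on $\bar{\mathbb R}^3$. Moving $U_\alpha$ and $U_\beta$ onto the Schwartz kernel $K(0)$ shows that it is Lipschitz in $(\alpha,\beta)$, uniformly in $(c,d)$.

Suppose $\Delta$ has a zero with $t\in[0,\infty]$. By Theorem 3 the least such $t$ is $T_+$. The Lipschitz bound gives $\min|\tau|=O(T_+-t)$ if $T_+<\infty$, and $\min|\tau|=O(1/t)$ if $T_+=\infty$. By (27) we are in case 1 or case 2.

Otherwise $T_+=\infty$, and by compactness $\|(I-K(t)\chi)^{-1}\|\le M$ for all $x,y$ and all $t\ge0$. Then (15) gives

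$$|q(x,y)|\le|F(x,y)|+M\|F(x,\cdot)\|_2\|F(\cdot,y)\|_2.$$

So $\|q\|_2\le\|F\|_2+M\|F\|_2^2$, and likewise for $p$. Since $\|F\|_2$ and $\|G\|_2$ are conserved, $\mathcal E$ is bounded.

Write the first components of $A$ and $B$ as $1+a$ and $b$. The row $(a,b)$ solves (19) with $W_0=(0,-f(x,\cdot))$, so $\|a\|_2\le C\|f(x,\cdot)\|_2$. The first component of $n$ is $b(y)$, and

$$|b(y)|\le|f(x,y)|+C\|f_x(\cdot,y)\|_2\,\|f(x,\cdot)\|_2.$$

By the one-dimensional dispersive estimate, applied in each variable, the right side is at most $C(1+|\lambda|t)^{-1/2}(1+|\mu|t)^{-1/2}$. Since $I-P=\epsilon nn^*J$ and $\langle n,n\rangle=\epsilon$, the same bound holds for $S-\sigma_3$. This is case 3.

In case 3 the conserved degree must be zero. The last assertion then follows from Theorem 4. ∎

## APPENDIX

Here we show that blow-up in finite time does occur. Thus Theorem 4 extends neither to all data on the sphere nor to the hyperboloid. We use separable data, a type familiar from the exact solutions of Ishimori-I (see [12]).

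Let $f=\phi(x,t)\gamma(y,t)$, where $\phi_t=i\lambda\phi_{xx}$ and $\gamma_t=i\mu\gamma_{yy}$. Then

$$\tau=1+\epsilon I_1I_2,\qquad I_1=\partial_x^{-1}(\phi_x\bar\phi),\qquad I_2=\partial_y^{-1}(\gamma\bar\gamma_y).\tag{28}$$

Solving (19) gives $e=\tau^{-1}(1-\epsilon\bar I_1I_2,\ \epsilon\bar f)^T$ and $S_3=1-2\epsilon|f|^2/|\tau|^2$.

**Theorem 6.** *For $\epsilon=1$, equation (20) has a solution whose energy in every neighbourhood of one point becomes infinite in finite time. For $\epsilon=-1$, there is a nonempty open subset of $\mathcal M$ on which $T_+<\infty$.*

*Proof.* Let $\epsilon=1$ and $k=2/\sqrt\pi$. At $t=0$ take

$$\phi=\sqrt{2k}\,xe^{ix-x^2/2},\qquad \gamma=\sqrt{2k}\,ye^{-iy-y^2/2}.$$

We have $\operatorname{Re}I_1=|\phi|^2/2$ and $\operatorname{Re}I_2=|\gamma|^2/2$, so $I_1I_2=-1$ requires $\phi=\gamma=0$. The only candidates for a zero of $\tau$ are therefore $x\in\{2\lambda t,+\infty\}$ and $y\in\{2\mu t,+\infty\}$. Gaussian integration gives

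$$I_1(2\lambda t)=i(1-k\sin\alpha),\qquad I_2(2\mu t)=i(1-k\sin\beta),\qquad I_1(+\infty)=I_2(+\infty)=2i.$$

For small $t$, the values of $\tau$ at the three infinite candidates are close to $-1,-1,-3$. At the finite candidate,

$$\tau=2k(\lambda-\mu)t+4k^2\lambda\mu t^2+O(t^3).$$

Hence $f(t)\in\mathcal F$ for small $t\ne0$, while at $t=0$ the only zero of $\tau$ is the origin. By (15), for every $\delta>0$,

$$\iint_{[-\delta,0]^2}\operatorname{Re}(pq)=\log\left|\frac{\tau(0,-\delta)\,\tau(-\delta,0)}{\tau(0,0)\,\tau(-\delta,-\delta)}\right|\longrightarrow\infty\qquad(t\uparrow0).$$

This proves the first assertion.

Now let $\epsilon=-1$. At $t=0$ take $f=\kappa e^{-(x^2+\nu y^2)/2}$, with $\kappa>2$, $\nu>0$ and $\nu\mu\ne\lambda$. With $\omega=\arctan2\nu\mu t$, formula (28) gives

$$\tau=1-\tfrac14\kappa^2\exp\big(i(\omega-\alpha)-x^2\cos^2\alpha-\nu y^2\cos^2\omega\big).$$

For $t\ne0$ we have $0<|\omega-\alpha|<\pi$, so $\tau$ has no zero. At $t=0$ it vanishes on the ellipse $x^2+\nu y^2=\log(\kappa^2/4)$, where $S_3$ becomes infinite.

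At a point $(x_0,0)$ of this ellipse, $\tau_x=2x_0$ and $\tau_t=2i(\lambda-\nu\mu)$ are linearly independent over $\mathbb R$. So $\tau|_{y=0}$ has nonzero winding number on a small circle about $(x_0,0)$ in the $(x,t)$-plane. This winding number, and with it a zero inside the circle, persists under small perturbations of $f(-1)$ in $\mathcal S$. By Theorem 3, all data near $S(-1)$ blow up in finite time. ∎
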